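# Subtraction-free mappings of any order with an explicit Lyapunov function that survives ultradiscretization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn any subtraction-free mapping with a proper subtraction-free conserved quantity into a subtraction-free dissipative mapping for which that quantity is a Lyapunov function. The dimension and the number of conserved quantities are arbitrary. The Lyapunov function decreases strictly at every non-critical point, and it still does so in the ultradiscrete limit. For QRT mappings of class II and Lyness equations of every order, this gives global convergence to a prescribed level set, in finite time and with no additional attractors after ultradiscretization. We also steer all conserved quantities of the periodic Toda lattice at once, and we show that a QRT extension of this kind cannot be birational.

## 1. Introduction

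The conserved quantities of an integrable mapping divide its phase space into invariant sets. If the mapping is modified so that these quantities drift towards chosen values, we obtain a dissipative system whose attractor, and the motion on it, are known in advance.

Inoue, Takahashi and Matsukidaira [1] made such a modification of the symmetric Quispel–Roberts–Thompson (QRT) mapping [2]; see also [3]. For class II their mapping is subtraction-free, so it has an ultradiscrete limit [4]. Their construction concerns second-order mappings with one conserved quantity, and the extension to other integrable mappings is left as a problem. The proof of convergence for class II is omitted. Moreover, strict inequalities can become equalities in the limit, and they observe that the ultradiscrete equation often acquires additional attractors.

For differential equations, a joint level set of several integrals can be made attracting by adding a gradient-type term [5, 6]. Discrete gradients preserve Lyapunov functions under a discretization that is in general implicit [7]. Monotone multiplicative iterations are known in optimization [8, 9]. These works do not treat the ultradiscrete limit. Ultradiscrete limit cycles and the removal of spurious ones have been studied for particular planar models [10, 11]. We know of no general construction that keeps strict descent in the limit.

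In section 2 we construct the mapping and prove strict descent and an exponential rate. In section 3 we take a differential and an ultradiscrete limit, and we show that strict descent survives. In section 4 we treat the QRT, Lyness and Toda mappings and the question of invertibility. Section 5 contains concluding remarks.

We first fix the terminology and state the result. Let $\mathbb R_+^d$ be the open positive orthant and $\varepsilon>0$ a parameter. A *monomial* is a function $ae^{A/\varepsilon}x^v$ with $a>0$, $A\in\mathbb R$ and *exponent* $v\in\mathbb Z^d$. A function is *subtraction-free* (SF) if it is a quotient of nonempty finite sums of monomials. A mapping is SF if its components are. The ultradiscrete limit of an SF function is

$$\bar f(X)=\lim_{\varepsilon\to+0}\varepsilon\log f(e^{X/\varepsilon}),\qquad X\in\mathbb R^d. \tag{1}$$

The error in (1) is $O(\varepsilon)$ uniformly in $X$. The limit turns sums into maxima and products into sums, and it commutes with composition.

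Let $\Phi$ be an SF mapping of $\mathbb R_+^d$ with SF conserved quantities $f_j=N_j/D_j$, and put

$$V=\sum_j f_j,\qquad \bar V=\max_j\bar f_j. \tag{2}$$

We assume that $V$ is *proper*, that is, its sublevel sets are compact. Equivalently, $\bar V(X)\to\infty$ as $|X|\to\infty$. Let $\Gamma$ and $\bar\Gamma$ be the sets of minimum points of $V$ and $\bar V$.

To steer conserved quantities $h_l$ to values $c_l=\gamma_le^{C_l/\varepsilon}$, we may take

$$V=\sum_l\Big(\frac{h_l}{c_l}+\frac{c_l}{h_l}\Big),\qquad \bar V=\max_l|\bar h_l-C_l|. \tag{3}$$

Then $\Gamma$ and $\bar\Gamma$ are the prescribed level sets, provided these are nonempty.

A monomial of a sum is *dominant* at $X$ if its limit is the largest there. Let $G(X)$ be the set of exponents of $\phi/\psi$, where $\bar f_j(X)=\bar V(X)$ and $\phi,\psi$ are dominant monomials of $N_j,D_j$. We call $X$ *critical* if $0$ lies in the convex hull of $G(X)$. Otherwise $X$ is *regular*, and some $w$ satisfies $\langle g,w\rangle<0$ for all $g\in G(X)$. This notion refers to the chosen expressions $N_j/D_j$.

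**Theorem 1.** *There is an SF mapping $R$ such that $F=\Phi\circ R$ has the following properties.*

*(a) For every $\varepsilon>0$, $F(x)=\Phi(x)$ at the critical points of $V$, and $V(F(x))<V(x)$ at all other points.*

*(b) $\bar F(X)=\bar\Phi(X)$ at critical points, and $\bar V(\bar F(X))<\bar V(X)$ at regular points.*

*(c) $\bar F$ maps a neighbourhood of $\bar\Gamma$ into $\bar\Gamma$.*

## 2. Construction of the mapping

Write
$$\nabla=(x_1\partial_{x_1},\dots,x_d\partial_{x_d}),\qquad \partial_w=\langle w,\nabla\rangle,\qquad t^wx=(t^{w_1}x_1,\dots,t^{w_d}x_d).$$
Let $\phi,\psi$ run over the monomials of $N_j,D_j$, and let $g$ be the exponent of $\phi/\psi$. Then

$$f_j=D_j^{-2}\sum\phi\psi,\qquad \nabla f_j=D_j^{-2}\sum g\,\phi\psi .$$

Multiply by $E=\prod_jD_j^2$ and expand without collecting terms. This gives a finite list of monomials $m_i$ and integer vectors $g_i$ with

$$EV=\sum_im_i,\qquad E\nabla V=\sum_ig_im_i. \tag{4}$$

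Each index $i$ comes from a triple $(j,\phi,\psi)$, and $g_i$ is the exponent of $\phi/\psi$. Let $\mu_i$ be the exponent of $m_i$.

Fix a direction $w\in\mathbb Z^d\setminus\{0\}$ and an SF function $\lambda$, which will propose a step length. Put

$$I_+=\{i:\langle g_i,w\rangle\ge0\},\qquad I_-=\{k:\langle g_k,w\rangle<0\},$$

$$P=\sum_{i\in I_+}\langle g_i,w\rangle m_i,\qquad Q=-\sum_{k\in I_-}\langle g_k,w\rangle m_k .$$

Then $E\,\partial_wV=P-Q$. By properness, neither $P$ nor $Q$ is the zero function. For $i\in I_+$ and $k\in I_-$ let $r_{ik}=\langle\mu_i-\mu_k,w\rangle$, and let $L$ be the largest of $1$ and the numbers $|r_{ik}|$. With $z_+=\max(z,0)$, define

$$\frac1{\theta_k}=\frac1\lambda+\sum_{i\in I_+}\big(1+\langle g_i,w\rangle\big)\frac{m_i}{m_k}\,\lambda^{(r_{ik}-1)_+},\qquad \theta=\frac1{|I_-|}\sum_{k\in I_-}\theta_k. \tag{5}$$

The *step* associated with $(w,\lambda)$ is the SF mapping

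$$M(x)=\tau^wx,\qquad \tau=\frac{\beta+Q}{\beta+P},\qquad \beta=L\Big(P+\frac Q\theta\Big). \tag{6}$$

A correction factor of this shape, with a free $\beta$, is used in [1]. What is new here is the choice of $\beta$ and of the directions.

**Lemma 2.** *If $\partial_wV(x)=0$, then $M(x)=x$. Otherwise $\partial_wV$ has no zero on the closed segment $t^wx$ with $t$ between $1$ and $\tau$, and $V$ decreases strictly along it from $x$ to $M(x)$. The same holds if $\beta$ is increased.*

*Proof.* The first claim is clear. The functions $\partial_w\log P$ and $\partial_w\log Q$ are weighted averages of the numbers $\langle\mu_i,w\rangle$ and $\langle\mu_k,w\rangle$ respectively. Hence

$$|\partial_w\log(P/Q)|\le L. \tag{7}$$

Suppose $P>Q$ at $x$. Then $\tau<1$ and
$$-\log\tau\le\frac{P-Q}{\beta+Q}<\frac1L\Big(1-\frac QP\Big)\le\frac1L\log\frac PQ .$$
By (7), $P>Q$ on the whole segment.

Suppose $Q>P$ at $x$, so that $\tau>1$. Let $t>1$ be the first value at which $\partial_wV(t^wx)=0$. It exists by properness. We claim that $\theta_k\le t$ for each $k\in I_-$.

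If $t\ge\lambda$, this follows from $\theta_k<\lambda$. If $t<\lambda$, then $t^r\le t\lambda^{(r-1)_+}$ for every integer $r$. Since $P=Q\ge m_k$ at $t^wx$, we obtain
$$1\le\sum_{i\in I_+}\langle g_i,w\rangle\frac{m_i(x)}{m_k(x)}\,t^{r_{ik}}\le\frac t{\theta_k}.$$
This proves the claim, and so $\theta\le t$.

By (7), $P/Q\ge t^{-L}$ at $x$. Therefore
$$\tau-1=\frac{Q-P}{\beta+P}<\frac\theta L\Big(1-\frac PQ\Big)\le\frac tL\,(1-t^{-L})\le t-1 .$$
Thus $Q>P$ on the whole segment. In both cases the step moves against the sign of $\partial_wV$, and increasing $\beta$ only shortens it. ∎

Let $R$ be any finite composition of steps whose directions span $\mathbb R^d$. A critical point of $V$ is fixed by every step. Any other point is moved by some step, and then $V$ decreases strictly. Since $V\circ\Phi=V$, this proves Theorem 1(a). The particular steps needed for (b) and (c) are chosen in section 3.2.

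**Proposition 3.** *Suppose that $V$ is a smooth function of $h=(h_1,\dots,h_s)$ with a nondegenerate minimum $V_0$ at $c$, that $\Gamma=\{h=c\}$, and that $dh$ has rank $s$ on $\Gamma$. Then, for fixed $\varepsilon$, there is $\kappa<1$ such that $V(F(x))-V_0\le\kappa\,(V(x)-V_0)$ near $\Gamma$.*

*Proof.* We use logarithmic coordinates on a compact sublevel set of $V$. Let $q_l=|\partial_wV|$ at the starting point of the $l$-th step.

Since $\tau-1=-E\,\partial_wV/(\beta+P)$, the length of this step is bounded above and below by positive multiples of $q_l$. The derivative $\partial_wV$ is Lipschitz, so its modulus stays above $q_l/2$ on an initial part of the segment of length proportional to $q_l$. By Lemma 2, $V$ decreases on the rest of the segment. Hence the step lowers $V$ by at least a positive multiple of $q_l^2$.

All intermediate points lie within $O(\sum q_l)$ of $x$, and the directions span $\mathbb R^d$. So $|\nabla V(x)|=O(\sum q_l)$, and
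$$V(x)-V(F(x))\ge\alpha|\nabla V(x)|^2$$
for some $\alpha>0$. The hypotheses give $|\nabla V|^2\ge\alpha'(V-V_0)$ near $\Gamma$ with $\alpha'>0$. ∎

Suppose in addition that $\Phi$ has the form $(\vartheta,h)\mapsto(\vartheta+\omega(h),h)$ in smooth action–angle coordinates near $\Gamma$. Along an orbit $x_n$ of $F$ tending to $\Gamma$, both $h(x_n)-c$ and $R(x_n)-x_n$ are exponentially small. Hence so is $\vartheta_{n+1}-\vartheta_n-\omega(c)$, and $\vartheta_n-n\omega(c)$ converges. The orbit is therefore exponentially close to one exact solution of the integrable mapping.

## 3. Differential and ultradiscrete limits of the mapping

### 3.1 Differential equation

Suppose that $\Phi$ belongs to a family with the same conserved quantities, given in the coordinates $y=\log x$ by $y\mapsto y+\delta\,\Xi(y)+O(\delta^2)$. Replace each $\beta$ by $\beta/\delta$ with $0<\delta\le1$, as Lemma 2 allows. Then $\log\tau=-\delta E\,\partial_wV/\beta+O(\delta^2)$. As $\delta\to0$ we obtain

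$$\dot y=\Xi-\sum\frac E\beta(\partial_wV)\,w,\qquad \dot V=-\sum\frac E\beta(\partial_wV)^2, \tag{8}$$

where the sums run over the steps. This is a feedback system of the type studied in [5], and $V$ decreases strictly away from its critical points.

### 3.2 Ultradiscrete equation

Call an index $i$ *active* at $X$ if $\bar m_i(X)=\max_l\bar m_l(X)$. For an index coming from $(j,\phi,\psi)$,
$$\bar m_i\le\bar\phi+\bar\psi-2\bar D_j+\bar E\le\bar f_j+\bar E\le\bar V+\bar E=\max_l\bar m_l .$$
At each point, the first inequality is an equality for at least one index from each triple. Hence $G(X)=\{g_i:i\text{ active at }X\}$. We also obtain the following fact.

> (★) Wherever $i$ is active, $\bar V$ equals the affine function $\bar\phi-\bar\psi$, whose gradient is $g_i$.

**Lemma 4.** *Let $\Lambda=\bar\lambda(X)\ge0$. Then $\bar M(X)=X+Tw$ with $0\le T\le\Lambda$, and the following hold.*

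*(i) If $T>0$, then every index active at $X$ lies in $I_-$, and $\bar V(X+Tw)\le\bar V(X)-T$.*

*(ii) If $k\in I_-$ is active at both $X$ and $X+\Lambda w$, then $T$ is at least the minimum of $\Lambda$ and the numbers $\bar m_k(X)-\bar m_i(X)$ with $i\in I_+$, $r_{ik}\le0$.*

*Proof.* Put $d_{ik}=\bar m_k(X)-\bar m_i(X)$. The limit of (5) is

$$\bar\theta=\max_{k\in I_-}\min\Big(\Lambda,\ \min_{i\in I_+}\big(d_{ik}-(r_{ik}-1)_+\Lambda\big)\Big). \tag{9}$$

In particular $\bar\theta\le\bar Q-\bar P$, so $\bar\beta=\bar Q-\bar\theta\ge\bar P$. Then (6) gives $T=\max(0,\bar\theta)\le\Lambda$.

Let $T>0$, and let $k$ attain the maximum in (9). For $0\le s<T$ and $i\in I_+$,
$$(\bar m_k-\bar m_i)(X+sw)=d_{ik}-r_{ik}s\ge T+(r_{ik}-1)_+T-r_{ik}s>0 .$$
So only indices of $I_-$ are active on this segment. By (★), the slope of $\bar V$ along it is at most $-1$. This proves (i).

In (ii) we have $d_{ik}\ge r_{ik}\Lambda$. So the terms of (9) for this $k$ with $r_{ik}\ge1$ are at least $\Lambda$. The remaining terms equal $d_{ik}$. ∎

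Thus a step never moves a point without lowering $\bar V$. It remains to choose steps so that every regular point moves. The difficulty is that SF mappings have integer slopes in the limit, so a proposed length cannot simply be divided by a constant.

We obtain suitable lengths from a unimodular fan. The use of unimodular subdivisions and their hat functions to build maps with integer slopes is familiar from the theory of $\mathbb Z$-retracts [12]. Sign-compatible decompositions are used for descent in integer programming [13].

Consider the linear forms $\langle\mu_i-\mu_k,\cdot\rangle$ and $\langle g_i,\cdot\rangle$ for all indices $i,k$. The kernels of the nonzero ones, together with the coordinate hyperplanes, cut $\mathbb R^d$ into a complete rational fan. Every such fan has a unimodular refinement, meaning that each cone is generated by part of a basis of $\mathbb Z^d$ [14, §2.6].

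Take such a refinement and subdivide it barycentrically. That is, replace the cone on $e_1,\dots,e_r$ by the cones on $e_1,\ e_1+e_2,\ \dots,\ e_1+\dots+e_r$, for all orderings of the generators. The result is again unimodular. Let $U$ be its set of primitive ray generators. Every $Z\in\mathbb R^d$ has a unique expansion

$$Z=\sum_{u\in U}\xi_u(Z)\,u,\qquad \xi_u(Z)\ge0, \tag{10}$$

whose nonzero terms belong to one cone. The expansion has two properties.

- **(F1)** For each of the above forms $\varphi$, no two terms $\xi_u(Z)\varphi(u)$ have opposite signs.
- **(F2)** If $Z\ne0$, there is $u$ with $\xi_u(Z)>0$ at which every form has the same sign as at $Z$.

Property (F1) holds because no form changes sign on a cone. For (F2), take the cone of the fan before subdivision that contains $Z$ in its relative interior, and let $u$ be the sum of its generators.

Each $\xi_u$ is continuous and piecewise linear, and it has integer slopes by unimodularity. A continuous piecewise linear function is a maximum of minima of its linear pieces [15]. For $p\in\mathbb R^d$, make the following replacements in this expression for $\xi_u(X-p)$:

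- each piece $\langle v,X-p\rangle$ by $e^{-\langle v,p\rangle/\varepsilon}x^v$;
- each maximum by a sum;
- each minimum by the reciprocal of the sum of reciprocals.

This gives an SF function $\lambda_{p,u}$ with $\bar\lambda_{p,u}(X)=\xi_u(X-p)$.

The *block* $B_p$ is the composition, in any order, of the steps associated with $(-u,\lambda_{p,u})$ for all $u\in U$. By Lemma 4, the limit of the step for $u$ lowers the coefficient $\xi_u(X-p)$ by $T$ and leaves the other coefficients unchanged.

**Lemma 5.** *Suppose that some index is active at both $X$ and $p$, and that $\langle g,p-X\rangle<0$ for all $g\in G(X)$. Then $\bar V(\bar B_p(X))<\bar V(X)$.*

*Proof.* Let $k$ be the common active index. Choose $u$ by (F2) for $Z=X-p$, and put $w=-u$ and $\Lambda=\xi_u(Z)>0$. All indices active at $X$ then lie in $I_-$, so $d_{ik}>0$ for $i\in I_+$.

By (F1), the value of $\bar m_k-\bar m_i$ at $X+\Lambda w$ lies between its values at $p$ and at $X$, for every $i$. So $k$ is active at $X+\Lambda w$, and Lemma 4(ii) gives $T>0$. Hence either an earlier step of the block moves $X$, or this one does. The claim follows from Lemma 4(i). ∎

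**Lemma 6.** *Each $p\in\bar\Gamma$ has an open neighbourhood $W_p$ with $\bar B_p(W_p)\subset\bar\Gamma$.*

*Proof.* Let $W_p=\{p+Z:\sum_u\xi_u(Z)<\delta\}$. Take $\delta$ so small that $\max_l\bar m_l-\bar m_i>\delta$ on $W_p$ for every $i$ that is not active at $p$.

Let $X=p+Z\in W_p$, and let $k$ be active at $X$. Then $k$ is active at $p$. If $i$ is also active at $p$, then $\langle\mu_k-\mu_i,Z\rangle\ge0$, so (F1) gives

$$\langle\mu_k-\mu_i,u\rangle\ge0\quad\text{whenever }\xi_u(Z)>0. \tag{11}$$

Hence $k$ is active at every point $p+\sum\xi'_uu$ with $0\le\xi'_u\le\xi_u(Z)$. These include all points visited during the block. By (★), at these points

$$\bar V=\bar V(p)+\sum_u\xi'_u\langle g_k,u\rangle. \tag{12}$$

Since $p$ is a minimum point, $\langle g_k,u\rangle\ge0$ whenever $\xi_u(Z)>0$.

Consider the step for a $u$ with $\Lambda=\xi_u(Z)>0$ and $\langle g_k,u\rangle>0$. For this step $k\in I_-$. Let $i\in I_+$ satisfy $r_{ik}=\langle\mu_k-\mu_i,u\rangle\le0$.

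Suppose $i$ were active at $p$. Then (11) would give $r_{ik}=0$, so both $i$ and $k$ would be active at $p+su$ for $0\le s\le\Lambda$. By (★) we would have $\langle g_i,u\rangle=\langle g_k,u\rangle>0$, contrary to $i\in I_+$.

So $i$ is not active at $p$, and $\bar m_k-\bar m_i>\delta>\Lambda$ at the current point. Lemma 4(ii) gives $T=\Lambda$. Thus the block removes every positive term from the sum in (12). ∎

*Proof of Theorem 1(b) and (c).* Divide $\mathbb R^d$ into finitely many *cells* according to the set of active indices. Each cell $\sigma$ is a relatively open convex polyhedron, and $G$ is constant on it. By (★), $\bar V$ is affine on its closure, with
$$\bar V(X')-\bar V(X)=\langle g,X'-X\rangle\qquad\text{for all }g\in G .$$
For each regular cell we choose a point $p_\sigma$ so that Lemma 5 applies at every $X\in\sigma$.

- *$\bar V$ is not constant on $\sigma$.* Let $p_\sigma$ minimize $\bar V$ on the closure of $\sigma$, which is possible by properness. Then $\langle g,p_\sigma-X\rangle=\bar V(p_\sigma)-\bar V(X)<0$ for $X\in\sigma$. In particular, such a cell is always regular. The indices active on $\sigma$ remain active at $p_\sigma$.
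- *$\bar V$ is constant on $\sigma$, and $\sigma$ is regular.* Take $X_0\in\sigma$ and $w$ with $\langle g,w\rangle<0$ for all $g\in G$. Put $p_\sigma=X_0+sw$, with $s>0$ so small that the indices active at $p_\sigma$ are active on $\sigma$. Then $\langle g,p_\sigma-X\rangle=s\langle g,w\rangle<0$ for $X\in\sigma$.

Next choose finitely many $p\in\bar\Gamma$ whose neighbourhoods $W_p$ cover the compact set $\bar\Gamma$. Let $R$ be the composition, in any order, of the blocks for these points and for all $p_\sigma$. The vectors of $U$ span $\mathbb R^d$, so part (a) holds for this $R$.

At a critical point, every direction has an active index in $I_+$. So no step moves the point, by Lemma 4(i). A regular point of a cell $\sigma$ is either moved before the block $B_{p_\sigma}$ or moved by it. In both cases $\bar V$ decreases strictly. Since $\bar V\circ\bar\Phi=\bar V$, this proves (b).

All steps are continuous, and by Lemma 4(i) they fix $\bar\Gamma$ pointwise. Let $X_0\in\bar\Gamma\cap W_p$ for one of the chosen $p$. Points close to $X_0$ are still in $W_p$ when the block $B_p$ begins. This block sends them into $\bar\Gamma$, and the later steps and $\bar\Phi$ keep them there. This proves (c). ∎

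**Corollary 7.** *Every limit point of an orbit of $F$ or $\bar F$ is critical. An orbit of $\bar F$ with a limit point in $\bar\Gamma$ enters $\bar\Gamma$ after finitely many steps and stays there. This applies to every initial point at which $\bar V$ is below its second smallest critical value, and the number of steps is bounded on compact sets of such points.*

*Proof.* Orbits are bounded by properness, and the Lyapunov function converges along them. By continuity it takes the same value at a limit point and at the image of that point. The limit point is therefore critical, by (a) or (b). The second claim follows from (c).

The function $\bar V$ is constant on each critical cell, so it has finitely many critical values. Below the second smallest one, the only critical points are those of $\bar\Gamma$. Finally, the preimages under $\bar F^n$ of an open neighbourhood as in (c) form an open cover of the basin. This gives the bound on compact sets. ∎

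## 4. Applications

### 4.1 QRT and Lyness mappings

**Theorem 8.** *Let $\Phi$ be an SF mapping with a proper conserved quantity $h$ that is a sum of monomials. Let $c=\gamma e^{C/\varepsilon}$, and construct $F$ from $V=h/c+c/h$.*

*(a) If $c>\min h$, then $h$ converges to $c$ monotonically and exponentially along every orbit of $F$, except the orbit of the unique minimum point $x_*$ of $h$.*

*(b) If $C>\min\bar h$, then every orbit of $\bar F$ that does not start at a minimum point of $\bar h$ reaches $\{\bar h=C\}$ in finitely many steps. Until then $\bar h$ is strictly monotone, and afterwards the orbit follows $\bar\Phi$.*

*Proof.* We have $\partial_wV=(h/c-c/h)\,\partial_w\log h$. By Lemma 2, no step crosses $\{h=c\}$. So $h(F(x))$ lies between $h(x)$ and $c$. In the limit, $\bar h(\bar F(X))$ lies between $\bar h(X)$ and $C$.

By properness the exponents of $h$ span $\mathbb R^d$, so $h$ is strictly convex in logarithmic coordinates. The critical set of $V$ is therefore $\{h=c\}\cup\{x_*\}$. An orbit starting away from $x_*$ keeps $h$ bounded away from $\min h$. Corollary 7 and Proposition 3 now give (a).

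If $\bar h(X)\ne C$, then $G(X)$ is, up to an overall sign, the set of exponents of the dominant monomials of $h$. Their convex hull is the subdifferential of the convex function $\bar h$. So $X$ is critical exactly when it minimizes $\bar h$. As before, no other orbit can accumulate at such a point. Theorem 1(b) and Corollary 7 give (b). ∎

The exceptional set in (b) is convex and attracts no other point. It has empty interior if $h$ has no constant term, and a constant term can always be dropped from $h$.

The symmetric QRT mapping of class II is

$$\Phi(x,y)=\Big(y,\ \frac{a_{02}y^2+a_{12}y+a_{22}}{x\,(a_{00}y^2+a_{01}y+a_{02})}\Big), \tag{13}$$

with conserved quantity

$$h=a_{00}xy+a_{01}(x+y)+a_{02}\Big(\frac xy+\frac yx\Big)+a_{11}+a_{12}\Big(\frac1x+\frac1y\Big)+\frac{a_{22}}{xy}. \tag{14}$$

Theorem 8 applies whenever $a_{ij}\ge0$ and $h$ is proper. This includes the class II examples of [1]. For all such parameters and every $C>\min\bar h$, the ultradiscrete limit of our extension has none of the additional attractors reported there.

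The theorem also applies to the Lyness equation of any order $d\ge2$,
$$x_{n+d}\,x_n=a+x_{n+1}+\dots+x_{n+d-1},\qquad a>0 .$$
Its conserved quantity $(a+x_1+\dots+x_d)\prod_i(1+1/x_i)$ is proper, since it contains the terms $x_i$ and $a/x_i$.

### 4.2 Periodic Toda lattice

Let $N\ge2$, and write $a_n=x_{2n-1}$, $b_n=x_{2n}$ with $n$ modulo $N$. The discrete periodic Toda lattice, given by $a'_n+b'_{n-1}=a_n+b_n$ and $a'_nb'_n=a_{n+1}b_n$, has the SF form

$$a'_n=a_n\frac{s_n}{s_{n-1}},\qquad b'_n=\frac{a_{n+1}b_n}{a'_n},\qquad s_n=1+\sum_{k=1}^{N-1}\prod_{l=0}^{k-1}\frac{b_{n-l}}{a_{n-l}}. \tag{15}$$

Call a set of sites of the cycle $\mathbb Z/2N$ *admissible* if no two of its sites are adjacent. The conserved quantities are $h_+=\prod a_n$, $h_-=\prod b_n$ and
$$h_k=\sum_{S\text{ admissible},\ |S|=k}\ \prod_{i\in S}x_i,\qquad 1\le k\le N-1 .$$
The $h_k$ are coefficients of the spectral curve; see [16].

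Let $H=(H_1,\dots,H_{N-1},H_+,H_-)$ be the vector of ultradiscrete limits. With $H_0=0$ and $H_N=\max(H_+,H_-)$, define the open convex set
$$\Omega=\{H:\ 2H_k>H_{k-1}+H_{k+1}\text{ for }1\le k\le N-1\}.$$
Up to the sign convention, these inequalities form part of the genericity condition of [16]. For states of the box–ball system, they say that the soliton lengths are distinct.

**Theorem 9.** *Let $C\in\Omega$ and $c=e^{C/\varepsilon}$, and let $K\subset\mathbb R^{2N}$ be a nonempty compact set with $H(K)\subset\Omega$. There is an SF mapping $F$, equal to (15) on $\{h=c\}$, with the following properties.*

*(a) An iterate of $\bar F$ maps $K$ into $\{H=C\}$.*

*(b) For all small $\varepsilon$, every orbit of $F$ starting in $e^{K/\varepsilon}$ converges exponentially to $\{h=c\}$.*

Give a set $S$ of sites the weight $\sum_{i\in S}X_i$. We call $S$ *optimal of type $k$* if it is admissible, has size $k\le N-1$ and has weight $H_k$. The sets of all odd and all even sites are called optimal of types $+$ and $-$.

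**Lemma 10.** *If $H(X)\in\Omega$, then for any $z=(z_1,\dots,z_{N-1},z_+,z_-)$ there is $w\in\mathbb R^{2N}$ such that $\sum_{i\in S}w_i=z_k$ for every type $k$ and every optimal set $S$ of that type.*

*Proof.* We use induction on $N$, with the block elimination familiar from box–ball systems. For $N=1$ there are two sites and only the types $\pm$, so the claim is trivial.

Let $N\ge2$, and let $X_i$ be a largest entry. Since $2H_1>H_2$, any other largest entry is adjacent to $i$, and there is at most one. After a reflection we may assume $X_{i-1}<X_i$.

Merge the sites $i-1,i,i+1$ into one site $*$ of weight $X_{i-1}-X_i+X_{i+1}$. To an admissible set $S'$ of the shorter cycle assign
$$S=S'\cup\{i\}\quad\text{if }*\notin S',\qquad S=(S'\setminus\{*\})\cup\{i-1,i+1\}\quad\text{if }*\in S'.$$
This is a bijection onto the admissible sets that contain $i$ or both of its neighbours. It adds $1$ to the size and $X_i$ to the weight, and it matches the sets of types $\pm$.

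An optimal set cannot avoid all three sites, since replacing one of its elements by $i$ would increase its weight. If it contains exactly one neighbour of $i$, the same replacement shows that this neighbour is $i+1$ and that $X_{i+1}=X_i$. In that case the replacement gives another optimal set.

Hence $H_k=X_i+H'_{k-1}$ for $1\le k\le N$, and the shorter cycle satisfies the hypothesis. Let $w'$ solve the problem there for the values $z_k-z_1$, where $k=2,\dots,N-1,+,-$. Put $w_i=w_{i+1}=z_1$ and $w_{i-1}=w'_*$, and keep the other entries of $w'$. Then $\sum_Sw=z_1+\sum_{S'}w'$, and replacing $i+1$ by $i$ does not change the sum. ∎

*Proof of Theorem 9.* Choose a compact polytope
$$\Pi=\{H:\langle n_j,H-C\rangle\le\rho\text{ for all }j\}\subset\Omega,$$
with integer vectors $n_j$, that contains $C$ and $H(K)$ in its interior. Since $\Pi$ is bounded, the $n_j$ span $\mathbb R^{N+1}$ and $\sum\omega_jn_j=0$ for some $\omega_j>0$. Apply Theorem 1 to

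$$V=\sum_j\omega_j\,(h/c)^{n_j},\qquad \bar V=\max_j\langle n_j,H-C\rangle, \tag{16}$$

writing each term as a quotient of products of the $h_k$.

As a function of $\log h$, $V$ is proper and strictly convex, with a nondegenerate minimum at $h=c$. It is also proper in $x$. Indeed, an upper bound on $h_1$ and positive lower bounds on $h_\pm$ bound every $x_i$ above and away from zero.

Let $0<\bar V(X)\le\rho$, and take $w$ from Lemma 10 with $z=C-H(X)$. Each $g\in G(X)$ is a signed sum of indicator vectors of optimal sets. The multiplicities are given by some $n_j$ that attains the maximum in (16). Therefore
$$\langle g,w\rangle=\langle n_j,C-H(X)\rangle=-\bar V(X)<0,$$
and $X$ is regular. Since $\bar V\ge0$ everywhere and $\bar V<\rho$ on $K$, the minimum of $\bar V$ is $0$. Corollary 7 gives (a).

For (b), fix $X_0$ with $\bar V(X_0)\le\rho$. By Lemma 10, choose directions $w^{(l)}$ for which $z$ runs over the standard basis. The derivative of $\varepsilon\log h_k(e^{X/\varepsilon})$ along $w^{(l)}$ is a weighted average of the sums $\sum_Sw^{(l)}$. As $\varepsilon\to0$, the weights of the sets that are not optimal at $X_0$ tend to zero, uniformly near $X_0$. So the matrix of these derivatives tends to the identity there. By compactness, $dh$ has rank $N+1$ on $\{\bar V\le\rho\}$ for small $\varepsilon$.

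For small $\varepsilon$, this region contains the smallest sublevel set of $V$ that includes $e^{K/\varepsilon}$, because the error in (1) is uniform. The only critical points of $V$ in that sublevel set therefore satisfy $h=c$. Corollary 7 and Proposition 3 give (b). ∎

### 4.3 Irreversibility

The mappings of [1] are not reversible. For a generic class II level curve this cannot be avoided. The argument uses an invariant two-form, as in the work of Diller, Jackson and Sommese on invariant curves of birational maps [17].

**Proposition 11.** *Let $\Phi$ and $h$ be as in (13) and (14), with $a_{ij}\ge0$, $h$ proper and $c>\min h$. Suppose that $xy(h-c)=0$ defines a smooth curve $\mathcal C$ of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. Let $F$ be a real birational map that is regular on $\Delta=\{h\le c\}\subset\mathbb R_+^2$, maps $\Delta$ into itself, and equals $\Phi$ on $\partial\Delta$. If $h\circ F\ge h$ on $\Delta$, then $h\circ F=h$ identically.*

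*Proof.* Up to a constant factor,
$$\eta=\frac{dx\wedge dy}{xy(h-c)}$$
is the only rational two-form whose sole pole is a simple pole along $\mathcal C$.

Blowing up a point creates no new pole. The Jacobian vanishes to order one on the exceptional curve, while the equation of a smooth curve vanishes there to order at most one. The map $F$ sends $\mathcal C$ birationally onto itself. Resolving $F$ by blow-ups therefore shows that $F^*\eta=t\eta$ for a constant $t$.

Taking residues, $t$ is the factor by which an automorphism of the elliptic curve $\mathcal C$ multiplies its holomorphic one-form. Hence $|t|=1$.

The set $\Delta$ is a closed disc, and $F$ is a homeomorphism on its boundary. So $F(\Delta)=\Delta$. For $b<c$, the set $\Delta_b=\{h\le b\}$ has finite $|\eta|$-measure. Since $F$ is injective off a curve, the preimage of $\Delta_b$ in $\Delta$ has the same measure. This preimage lies in $\Delta_b$, because $h\circ F\ge h$.

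If $h(x)<b<h(F(x))$ for some $x\in\Delta$, the preimage would miss an open subset of $\Delta_b$, which is impossible. Thus $h\circ F=h$ on $\Delta$, and by rationality everywhere. ∎

## 5. Summary and concluding remarks

Every SF mapping with a proper SF conserved quantity has an SF dissipative extension that is strictly descending at all non-critical points, both before and after ultradiscretization. This extends the subtraction-free construction of [1] from second-order mappings with one conserved quantity to any dimension and any number of conserved quantities. For class II it gives proved global convergence and removes the additional ultradiscrete attractors. Since Lemma 2 allows any increase of $\beta$, monotonicity also holds for adjusted, random and coupled variants like those in [1].

The generality has a cost. Our $F$ is a first-order system composed of many steps, not a short scalar recurrence, and its ultradiscrete properties rely on the choice of a fan and of finitely many points. Mappings that need subtractions, such as general QRT mappings of class I, are not covered.

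We close with some open problems.

- The number of steps in $R$ has not been optimized. What is the least degree for which Theorem 8 holds for class II?
- The mapping in Theorem 9 depends on $K$. Does one SF mapping attract all states with $H\in\Omega$?
- For lattice systems, the correction $R$ involves all sites. Can it be made local?

## References

[1] H. Inoue, D. Takahashi, J. Matsukidaira, Discrete mappings with an explicit discrete Lyapunov function related to integrable mappings, arXiv:nlin/0603005.

[2] G.R.W. Quispel, J.A.G. Roberts, C.J. Thompson, Integrable mappings and soliton equations II, Physica D 34 (1989) 183–192.

[3] D. Takahashi, J. Matsukidaira, On difference equations with an explicit Lyapunov function (in Japanese), RIMS Kôkyûroku 1541 (2007) 124–138.

[4] T. Tokihiro, D. Takahashi, J. Matsukidaira, J. Satsuma, From soliton equations to integrable cellular automata through a limiting procedure, Phys. Rev. Lett. 76 (1996) 3247–3250.

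[5] D.E. Chang, F. Jiménez, M. Perlmutter, Feedback integrators, arXiv:1606.05005.

[6] R.M. Tudoran, Dynamical systems with a prescribed attracting set and applications to conservative dynamics, arXiv:1606.01488.

[7] R.I. McLachlan, G.R.W. Quispel, N. Robidoux, A unified approach to Hamiltonian systems, Poisson systems, gradient systems, and systems with Lyapunov functions and/or first integrals, arXiv:math-ph/9805021.

[8] L.E. Baum, J.A. Eagon, An inequality with applications to statistical estimation for probabilistic functions of Markov processes and to a model for ecology, Bull. Amer. Math. Soc. 73 (1967) 360–363.

[9] K. Lange, H. Zhou, MM algorithms for geometric and signomial programming, arXiv:1007.2371.

[10] S. Ohmori, Y. Yamazaki, Poincaré map method for limit cycles in a max-plus dynamical system, arXiv:2204.00745.

[11] R. Willox, A simple strategy for constructing ultradiscrete systems that exhibit the same dynamics as a given continuous model, arXiv:2607.15627.

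[12] L. Cabrer, D. Mundici, Rational polyhedra and projective lattice-ordered abelian groups with order unit, arXiv:0907.3064.

[13] J.E. Graver, On the foundations of linear and integer linear programming I, Math. Programming 9 (1975) 207–226.

[14] W. Fulton, Introduction to Toric Varieties, Princeton University Press, 1993.

[15] S. Ovchinnikov, Max-min representation of piecewise linear functions, Beiträge Algebra Geom. 43 (2002) 297–302.

[16] R. Inoue, T. Takenawa, Tropical spectral curves and integrable cellular automata, arXiv:0704.2471.

[17] J. Diller, D. Jackson, A. Sommese, Invariant curves for birational surface maps, arXiv:math/0505014.
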